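# Collapsing of $ALH^*$-Gravitational Instantons: a Uniform Estimate and All Limits of Dimension at Most Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $ALH^*$-gravitational instanton is elliptically fibred over a plane with a special Kähler metric. We prove that the fibration preserves distances up to an explicit additive error of optimal order, with one constant for the whole moduli space. This determines all pointed Gromov–Hausdorff limits of $ALH^*$-gravitational instantons of dimension at most two. It also extends the collapsing theorem of Lin–Takahashi to all scales and to arbitrary degenerations of the elliptic curve at infinity, and proves their conjecture on the limits $\mathbb R^2\times T^2$ and $\mathbb R^4$.

## 1. Introduction

Gravitational instantons are the complete non-compact hyperKähler 4-manifolds with square integrable curvature. They fall into six families [SZ]. Those of type $ALH^*$ have volume growth $r^{4/3}$, and each has two algebraic descriptions [HSVZ, CJL3].

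1. It is the complement of a smooth anti-canonical curve $\check D$ in a weak del Pezzo surface $\check Y$ of degree $d$, with a Tian–Yau metric $\check\omega$.
2. After a hyperKähler rotation, it is the complement $X$ of an $I_d$-fibre in a rational elliptic surface. In particular there is an elliptic fibration $\pi:X\to\mathbb C$.

Let $\tau$ be the modulus of $\check D$ in the standard fundamental domain, and put $T=\operatorname{Im}\tau$. We use the fibration belonging to a shortest closed geodesic of $\check D$, and write $\epsilon$ for the area of its fibres. The base $B=(\mathbb C,g_B)$ carries the special Kähler metric, whose area measure is $\epsilon^{-1}\pi_*\mathrm{vol}_X$. Up to a constant depending on $d$, the number $\epsilon T^{1/2}$ is the scale of the Calabi model at infinity.

Lin and Takahashi [LT] studied sequences in which $\check Y_i$ tends to a del Pezzo surface and $\check D_i$ to an irreducible nodal curve. Their base points stay in a compact region away from the singular fibres. For the scale $c_i=\epsilon_iT_i^{1/2}$ they obtain three limits [LT, Theorem 5.3]:

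- a half-line if $c_i\ll T_i^{-3/2}$;
- a special Kähler plane if $c_iT_i^{3/2}$ has a positive limit;
- $\mathbb R^2$ if $T_i^{-3/2}\ll c_i\ll T_i^{1/6}$.

They conjecture the limits $\mathbb R^2\times T^2$ and $\mathbb R^4$ for $c_i\sim T_i^{1/2}$ and $c_i\gg T_i^{1/2}$ [LT, Conjecture 5.5]. They also ask for the compactification of the pointed moduli space [LT, Question 1.3].

Our main result concerns a single instanton and has no hypotheses. Let $\sigma(w)$ be the length of a shortest period of $\Omega/dw$ on the fibre over $w$, where $\Omega$ is the holomorphic volume form. Let $y(w)$ be the imaginary part of the reduced modulus of this fibre. For $b\in\mathbb C$ define $r(b)$ and $\delta(b)$ by
$$r(b)\min_{|w-b|\le r(b)}\sigma(w)=m_0\,\epsilon,\qquad \delta(b)^2=\epsilon\cdot\big(\text{mean of }y\text{ over }|w-b|\le r(b)\big).$$
Here $m_0$ is a small universal constant fixed in Section 2. Thus $\delta$ depends only on $\epsilon$ and the Weierstrass equation. We write $\delta(p)=\delta(\pi(p))$.

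**Theorem 1.1.** *There is a universal constant $C$ with the following properties. Let $X$ be any $ALH^*$-gravitational instanton, and let $\gamma$ be a minimizing geodesic from $p$ to $q$. Then*
$$\big|d_X(p,q)-d_B(\pi p,\pi q)\big|\le C\max_\gamma\delta,\qquad \max_\gamma\delta\le C\big(\delta(p)+(\epsilon\, d_X(p,q))^{1/3}\big).$$
*The fibre through $p$, singular or not, has diameter at most $C\delta(p)$ in $X$. The first estimate is optimal at every point: each ball $B(p,C\delta(p))$ contains two points whose distance is changed by $\pi$ by at least $\delta(p)/C$.*

The dimension of a limit space will always be that of Colding–Naber [CoN].

**Theorem 1.2.** *Let $(X_i,p_i)$ be any sequence of pointed $ALH^*$-gravitational instantons with a pointed Gromov–Hausdorff limit $Z$. Then $\dim Z\le2$ if and only if $\delta(p_i)\to0$. In that case $Z$ is the limit of $(B_i,\pi_ip_i)$, and it is one of the following:*

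1. *a line or a half-line;*
2. *a flat plane, a flat cylinder, or the quotient of one of these by $\pm1$;*
3. *the special Kähler base of a rational elliptic surface with section, with one singular fibre of any Kodaira type removed.*

*Each of these spaces occurs, with every scale and base point.*

Next we specialize to large complex structure limits. The class $[\check\omega]$ defines a linear form on the definite lattice $K_{\check Y}^\perp$, and we write $\|\check\omega\|$ for its norm.

**Theorem 1.3.** *Suppose that $T_i\to\infty$ and $\|\check\omega_i/c_i\|=O(T_i^{1/2})$, where $c_i=\epsilon_iT_i^{1/2}$. Along a subsequence, the rational elliptic surfaces converge to one with an $I_d$-fibre at infinity, and $g_{B_i}/(c_iT_i^{3/2})$ converges to its special Kähler metric $g_\infty$. Let $\pi_i(p_i)\to b\in\mathbb C$. Then the pointed limit of $(X_i,p_i)$ is*

1. *the half-line, if $c_iT_i^{3/2}\to0$;*
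2. *$(\mathbb C,\lambda g_\infty,b)$, if $c_iT_i^{3/2}\to\lambda\in(0,\infty)$.*

*If the limit fibre over $b$ is smooth, then the pointed limit is*

3. *$\mathbb R^2$, if $c_iT_i^{3/2}\to\infty$ and $c_iT_i^{-1/2}\to0$;*
4. *$\mathbb R^2\times E$, if $c_iT_i^{-1/2}\to\lambda\in(0,\infty)$, where $E$ is that fibre with its flat metric of area $\lambda$;*
5. *$\mathbb R^4$, if $c_iT_i^{-1/2}\to\infty$.*

*In case (2), $\pi_i$ changes distances in a ball of fixed radius by $O(T_i^{-1}\sqrt{\log T_i})$. This order is attained on large balls if the limit surface has a fibre of type $I_n$, $n\ge1$, over $\mathbb C$.*

Cases (4) and (5) are the conjecture of [LT]. Case (3) closes the gap between the exponents $1/6$ and $1/2$. Nothing is assumed about limits of $\check Y_i$ or $\check D_i$ beyond $T_i\to\infty$, and the normalized Kähler classes $[\check\omega_i]/c_i$ may be unbounded.

For elliptic K3 surfaces, collapse to the base was proved in [GW, GTZ, CVZ, OO]. The limits of unit-diameter K3 metrics were determined in [SZ, O, OT]. The proof in [LT] follows the gluing method of [GW].

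We use no gluing. Instead we estimate $|\nabla\pi|$ by induction on scales, starting from infinity. The induction is driven by a differential inequality for the entropy of the fibre metrics, akin to the convexity of the K-energy [BB]. Its exponential decay parallels the estimates for compact manifolds in [GW, DJZ]. The use of Weierstrass data to compactify the space of bases is taken from [OO]. The diameter bound uses the volume comparison argument of Calabi and Yau, which has been applied to singular fibres before, for instance in [STZ].

Section 2 treats the geometry of the base, and Section 3 compares the metric with the semi-flat ansatz. Section 4 contains the a priori estimates and the proof of Theorem 1.1. The limits are determined in Section 5.

## 2. $ALH^*$-Gravitational Instantons

Unless stated otherwise, $c$ and $C$ are positive universal constants, and $\asymp$ means comparability up to such constants. We write $\mathbb D(b,s)$ for a closed Euclidean disc and $\Delta_0$ for the Euclidean Laplacian on $\mathbb C$.

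We freely use the standard consequences of $\mathrm{Ric}\ge0$. These are volume and Laplacian comparison, the Cheng–Yau gradient estimate, the Poincaré inequality on balls, and the mean value inequality for non-negative subharmonic functions.

### 2.1. The elliptic fibration

**Theorem 2.1** ([CJL1, CJL3, HSVZ]). *Let $(\check\omega,\check\Omega)$ be an $ALH^*$ structure. Let $F,F'$ be the tori in the end lying over the classes $1,\tau\in H_1(\check D)$. Choose the phase of $\check\Omega$ so that its periods on them are $\epsilon>0$ and $\epsilon\tau$. Put $\omega=\operatorname{Re}\check\Omega$ and $\Omega=\check\omega-i\operatorname{Im}\check\Omega$. In the complex structure of $\Omega$, the manifold is the complement of an $I_d$-fibre $D$ in a rational elliptic surface $Y$ with section. The fibre class is $F$, and $\Omega$ has a simple pole along $D$.*

Of the choice of fibration we only use that $T\ge1/2$. We normalize $\omega^2=\frac12\Omega\wedge\bar\Omega$, write $w=\pi$, and put $F_b=\pi^{-1}(b)$.

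The minimal Weierstrass model is $\mathsf y^2=4\mathsf x^3-g_2(w)\mathsf x-g_3(w)$, with $\Omega=dw\wedge d\mathsf x/\mathsf y$. The polynomials $g_2$, $g_3$ and $\Theta=g_2^3-27g_3^2$ have degrees $4$, $6$ and $12-d$. Let $\Sigma$ be the zero set of $\Theta$, which has at most 11 points, and put $s_\Sigma=\operatorname{dist}(\cdot,\Sigma)$.

Over a disc missing $\Sigma$, the space $X$ is the quotient of $\mathbb D\times\mathbb C$ by the period lattices $\Lambda_w$, and $\Omega=dw\wedge dx$. The lattice $\Lambda_w$ has covolume $\sigma^2y$, so
$$g_B=\rho\,|dw|^2,\qquad\rho=\sigma^2y/\epsilon .$$
Since $|\int_{F'}\Omega|=\epsilon T$, as $w\to\infty$ we have
$$|w|\sigma\to\epsilon T/2\pi,\qquad y\sim\tfrac d{2\pi}\log|w|.\tag{2.1}$$

Theorem 1.1 is scale invariant. **Until the end of Section 4 we take $\epsilon=1$.**

### 2.2. Geometry of the base

Put $P=|g_2|^3+|g_3|^2$. By minimality, $P$ vanishes to order at most 10 at each point. We have
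$$\sigma\asymp P^{-1/12},\qquad 2\pi y=\log(P/|\Theta|)+O(1).\tag{2.2}$$
Indeed, $\sigma^{12}P$ and $2\pi y-\log(P/|\Theta|)$ are continuous on the modular curve and extend to the cusp, the first with a positive value.

Let $\tau_F$ be the local modulus of the fibres, and put
$$\kappa=-\Delta_0\log\rho=|\tau_F'|^2/(\operatorname{Im}\tau_F)^2 .$$
Define
$$m(b,s)=s\min_{\mathbb D(b,s)}\sigma,\qquad R(b,s)=s\min_{\mathbb D(b,s)}\sqrt\rho,\qquad\bar y(b,s)=\text{mean of }y\text{ over }\mathbb D(b,s).$$

**Lemma 2.2.** *The functions $\log\sigma$ and $\log\rho$ are superharmonic on $\mathbb C$. Both $\log m$ and $\log R$ are concave non-decreasing functions of $\log s$, and $m$ increases from $0$ to $T/2\pi$. Off $\Sigma$,*
$$|\nabla\log\rho|+|\nabla\log y|+|\nabla\log\sigma|\le C/s_\Sigma,\qquad\kappa\le C(s_\Sigma\, y)^{-2}.$$

*Proof.* Off $\Sigma$, $\log\sigma$ is locally a minimum of finitely many harmonic functions, and $\kappa\geq0$. Both $\log\sigma$ and $\log\rho$ are bounded below near $\Sigma$, so they extend across it. The three circles theorem, (2.1) and (2.2) give the claims on $m$ and $R$.

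The Schwarz–Pick lemma gives $|\nabla\log y|\le2/s_\Sigma$ and $\kappa\le4/s_\Sigma^2$. By (2.1), $-\log\rho$ is, up to a constant, the logarithmic potential of a measure of mass $4\pi$. This measure has density $\kappa$ off $\Sigma$, which bounds $\nabla\log\rho$.

Consequently $P$ varies by a bounded factor on $\mathbb D(w,s_\Sigma(w)/2)$, and so does $|\Theta|$. By (2.2), $y$ has bounded oscillation there. If $y(w)$ is large, then $y$ is harmonic on this disc, and $\kappa=|\nabla y|^2/y^2\le C(s_\Sigma y)^{-2}$. If $y(w)$ is bounded, this is the Schwarz–Pick bound. ∎

Thus $g_B$ and $g_\sigma=\sigma^2|dw|^2$ are complete metrics of non-negative curvature in the sense of Alexandrov. They are increasing limits of smooth such metrics, obtained by mollifying $\log\rho$ and $\log\sigma$. In particular, volume comparison holds for them.

A polynomial $f$ of degree at most 12, with zeros $\zeta$, satisfies
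$$|f(w)|\asymp\max_{\mathbb D(b,s)}|f|\cdot\prod_\zeta\frac{|w-\zeta|}{s+|b-\zeta|}.\tag{2.3}$$
The leading coefficients of $g_2^3$ and $g_3^2$ are comparable to $T^{-12}$. Hence
$$2\pi\bar y(b,s)=\log\frac{\max_{\mathbb D(b,s)}P}{\max_{\mathbb D(b,s)}|\Theta|}+O(1),\qquad
\Big(\frac T{m(b,s)}\Big)^{12}\asymp\max_{f\in\{g_2^3,\,g_3^2\}}\prod_{f(\zeta)=0}\Big(1+\frac{|b-\zeta|}s\Big).\tag{2.4}$$
In particular, $\bar y$ changes by $O(1+\log L)$ on passing to a subdisc that is $L$ times smaller.

Fix a small universal $\eta<1/10$ such that $m(b,s)\le\eta T$ forces the maximizing $f$ in (2.4) to have a zero outside $\mathbb D(b,10s)$. Call a disc with $m(b,s)\le\eta T$ *tame*. Put $m_0=\eta/4$.

**Lemma 2.3.** *Write $m,R,\bar y$ for the values at $(b,s)$.*

1. *$R^2\asymp m^2\bar y$.*
2. *If $w\in\mathbb D(b,3s)$ and $s_\Sigma(w)\ge s/100$, then $\sigma(w)\asymp m/s$, $\rho(w)\asymp R^2/s^2$ and $y(w)\asymp\bar y$.*
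3. *If $\mathbb D(b,s)$ is tame, then $m(b,s')\le C(s'/s)^{1/6}m$ for $s'\le s$. Moreover, on $\mathbb D(b,5s)$,*
$$\sigma\le C\,\frac ms\,n^{-5/6},\qquad\sqrt\rho\le C\,\frac Rs\,n^{-9/10},\tag{2.5}$$
*where $n(w)=\min\big(1,\ s^{-1}\operatorname{dist}(w,\{g_2g_3\Theta=0\})\big)$.*

*Proof.* By (2.2)–(2.4), $|y-\bar y|\le C+C\log(1/n)$ on $\mathbb D(b,5s)$.

(1) On $\mathbb D(b,s)$ put $\hat P=P/\max P\le1$. Then $\rho\asymp(m/s)^2\hat P^{-1/6}y$. Also $\bar y\le y+C+C\log(1/\hat P)\le C\hat P^{-1/6}y$. This bounds $R$ from below. For the upper bound, evaluate $\rho$ at a point with $n\ge c$.

(2) Monotonicity gives $\sigma(w)\ge m(b,3s)/3s\ge m/3s$. Lemma 2.2 gives
$$s\sigma(w)\le Cm(w,s/200)\le Cm(w,4s)\le Cm .$$
The same argument applies to $\rho$, and (1) then gives the claim on $y$.

(3) The distant zero of $f$ has multiplicity at least two. When $s$ is replaced by $s'$, its factors in (2.4) grow by at least $c(s/s')^2$, which proves the first claim. At most ten zeros of $f$ lie in $\mathbb D(b,10s)$, so (2.3) gives the bound on $\sigma$. Combine this with $y\le C\bar y\,n^{-2/15}$ and (1). ∎

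Call $\mathbb D_b=\mathbb D(b,r(b))$ the *critical disc* at $b$. It is tame, and $R(b,r(b))\asymp\delta(b)\ge c$. Integrating (2.5) gives
$$\operatorname{diam}_{g_B}\mathbb D(b,5r(b))\le C\delta(b),\quad\operatorname{Area}_{g_B}\mathbb D(b,5r(b))\le C\delta(b)^2,\quad\operatorname{diam}_{g_\sigma}\mathbb D_b\le C.\tag{2.6}$$
If $w\in\mathbb D_b$, then $m_0/2\le m(w,r(b))\le2m_0\le\eta T$ by monotonicity. Lemma 2.3(3) and (2.4) now give
$$r(w)\asymp r(b),\qquad|\delta(w)^2-\delta(b)^2|\le C.\tag{2.7}$$

### 2.3. Compactness of the bases

Let $\mathcal W$ be the set of pairs $(g_2,g_3)\ne(0,0)$ with $\deg g_2\le4$, $\deg g_3\le6$ and $\deg\Theta\le11$. Each pair defines a complete metric, as follows.

Suppose first that $\Theta\not\equiv0$, and take $\operatorname{covol}(\Lambda_w)|dw|^2$. The Weierstrass model is minimal over $\mathbb C$. Otherwise $g_2,g_3$ would be multiples of $(w-w_0)^4,(w-w_0)^6$, and $\deg\Theta\le11$ would force $\Theta\equiv0$. If $g_2,g_3$ are constant, the metric is the flat plane. If not, it is a space of type (3) in Theorem 1.2, and all those spaces arise in this way.

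Suppose next that $\Theta\equiv0$. Then $(g_2,g_3)=(3f^2,f^3)$ with $\deg f\le2$, and we take $|dw|^2/|f|$. This gives the spaces of type (2). If $f$ has a double zero, we call it the *puncture* and remove it. The space is then a cylinder.

**Lemma 2.4.** *Consider any sequence of bases $B_i$ and discs $\mathbb D(b_i,s_i)$. Use affine coordinates in which these are the unit disc, and put $R_i=R(b_i,s_i)$. After a weighted rescaling, a subsequence of the Weierstrass data converges in $\mathcal W$. Along a further subsequence, $R_i^{-2}g_{B_i}$ converges to a multiple of the associated metric in three senses:*

- *locally uniformly off a finite set;*
- *in $L^1_{loc}$ off the puncture;*
- *in the pointed Gromov–Hausdorff sense, based at any point other than the puncture.*

*If the limit has $\Theta\equiv0$, then $\bar y(b_i,s_i)\to\infty$.*

*Proof.* Replace $(g_2,g_3)$ by $(\lambda^2g_2,\lambda^3g_3)$ so that $\max P=1$ on the unit disc, and pass to a limit.

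If the limit discriminant is non-zero, the lattices converge off its zeros. Otherwise $\bar y_i\to\infty$ by (2.4). In that case, locally uniformly off a finite set, $y_i=\bar y_i+O(1)$ and the rescaled $\sigma_i^2$ tends to a multiple of $1/|f|$. In both cases Lemma 2.3(1) gives the first kind of convergence.

At a point $w$ other than the puncture, the limit of $P$ vanishes to order at most 10. So for $s\le1$ and large $i$,
$$m_i(w,s)/T_i\le m_i(w,s)/m_i(w,1)\le C_ws^{1/6}.$$
A fixed small disc about $w$ is therefore tame for all large $i$. By (2.5), the densities are equi-integrable and the distance functions are equicontinuous near $w$. Since the limit is complete, the other two kinds of convergence follow. ∎

## 3. Comparison with the Semi-Flat Ansatz

Put $u=|\nabla\operatorname{Re}w|^2$ and $v=\rho u$. By Bochner's formula $u$ is subharmonic, and $\Delta(\phi\circ\pi)=u\,\Delta_0\phi$ for every function $\phi$ on the base. In the coordinates $(w,x)$, the Monge–Ampère equation says that
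$$g=u^{-1}|dw|^2+u\,|dx-\beta\,dw|^2$$
for a smooth function $\beta$.

Let $E_w=(\mathbb C/\Lambda_w,\rho^{-1}|dx|^2)$ be the flat fibre of area 1. It has systole $y^{-1/2}$, diameter $\asymp y^{1/2}$ and first eigenvalue $4\pi^2/y$. The metric induced on $F_w$ is $v$ times that of $E_w$. Writing $\langle\cdot\rangle$ for the mean over $E_w$, we have
$$\langle v\rangle=1,\qquad\int_Xf\,d\mathrm{vol}=\int_{\mathbb C}\rho\,\langle f\rangle\,dA.\tag{3.1}$$
For a semi-flat metric, $v\equiv1$.

**Lemma 3.1.** *$\operatorname{dist}(F_a,F_b)\le d_B(a,b)$ for all $a,b\in\mathbb C$. More precisely, every smooth path in $B\setminus\Sigma$ has a horizontal lift that is no longer than the path.*

*Proof.* Horizontal transport is symplectic, so it preserves the area measures of the fibres. The speed of a lift is $v^{-1/2}$ times that of the path. The mean of this factor for the area measure is $\langle v^{1/2}\rangle\le1$. The first claim follows by approximation. ∎

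**Lemma 3.2.** *$v\to1$ at infinity.*

*Proof.* This is part of the known asymptotics, but here is a direct argument. Let $\mathsf r$ be the distance from a fixed point. The end has $|\mathrm{Rm}|=O(\mathsf r^{-2})$, volume growth $\mathsf r^{4/3}$, and cross-sections of diameter $O(\mathsf r^{1/3})$. Constants in this proof depend on $X$.

The function $t=\log|w|$ is positive and harmonic on the end. So $|\nabla t|=O(t/\mathsf r)$, and elliptic estimates on local covers give $|\nabla^2t|=O(t/\mathsf r^2)$. In particular, the values of $t$ on a cross-section are comparable. By (2.1), $\{t\le a\}$ has volume $\asymp a^2$. The maximum principle then gives $t\asymp\mathsf r^{2/3}$.

Hence $v=\rho|w|^2|\nabla t|^2$ is bounded, and the fibres have intrinsic diameter $O(\mathsf r^{1/3})$. The derivative of $v$ along them is $O(\mathsf r^{-1})$. Now use $\langle v\rangle=1$. ∎

Define the entropy $S=\langle v\log v\rangle\geq0$, a smooth function on $\mathbb C\setminus\Sigma$.

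**Proposition 3.3.** *For each $A\ge1$ there is $c_A>0$ with the following property. If $v\le A$ on a smooth fibre $F_b$ and $\kappa(b)\le c_A\sigma(b)^2$, then $\Delta_0S\ge c_A\sigma^2S$ at $b$.*

*Proof.* Let $\xi=\partial_x$ and $V=\partial_w+\beta\partial_x$. They are orthogonal for the Hermitian metric $(\cdot,\cdot)$, with $|\xi|^2=u$ and $|V|^2=1/u$. Since $\xi$ is holomorphic and $\mathrm{Ric}=0$,
$$\tfrac14\Delta\log u=u^{-1}|(\nabla\xi)^\perp|^2=u^{-1}|(\nabla_\xi\xi,V)|^2+u\,|(\nabla_V\xi,V)|^2 .$$
We have $(\nabla_\xi\xi,V)=-(\xi,\nabla_{\bar\xi}V)=-u\,\overline{\beta_{\bar x}}$. Since $\xi$ is divergence free,
$$u\,(\nabla_V\xi,V)=-u^{-1}(\nabla_\xi\xi,\xi)=-u_x/u .$$
Thus
$$\Delta\log u=4u|\beta_{\bar x}|^2+4|u_x|^2/u^3 .$$

Testing against functions on the base, (3.1) gives $\Delta_0\langle vf\rangle=\rho\langle\Delta f\rangle$. Take $f=\log u$, for which $\langle vf\rangle=S-\log\rho$. With $\nabla^E$ the gradient on $E_w$, we obtain
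$$\Delta_0S+\kappa=4\langle v|\beta_{\bar x}|^2\rangle+\rho\,\langle v^{-3}|\nabla^Ev|^2\rangle.\tag{3.2}$$

For each period $\lambda(w)$ we have $\beta(w,x+\lambda)=\beta(w,x)+\lambda'$. So $\langle\beta_{\bar x}\rangle$ is the antilinear coefficient of the real linear map $\lambda\mapsto\lambda'$. Solving for it in a basis $\lambda_1,\tau_F\lambda_1$ gives $4|\langle\beta_{\bar x}\rangle|^2=\kappa$. Put
$$H=\langle1/v\rangle-1=\langle(v-1)^2/v\rangle .$$
By Cauchy–Schwarz, the first term on the right of (3.2) is at least $\kappa/(1+H)\ge\kappa-\kappa H$.

For the second term, let $\varphi=v^{1/2}-v^{-1/2}$. Then $\langle\varphi^2\rangle=H$ and $|\nabla^E\varphi|\le Av^{-3/2}|\nabla^Ev|$. Moreover $\langle v^{1/2}\varphi\rangle=0$ and $\langle v^{1/2}\rangle\ge A^{-1/2}$, which give $\langle\varphi\rangle^2\le A\langle(\varphi-\langle\varphi\rangle)^2\rangle$. The Poincaré inequality on $E_w$ therefore yields
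$$H\le C(A)\,y\,\langle v^{-3}|\nabla^Ev|^2\rangle .$$
Since $\rho/y=\sigma^2$, we get $\Delta_0S\ge(\sigma^2/C(A)-\kappa)H$. Finally, $S\le\langle(v-1)^2\rangle\le AH$. ∎

**Lemma 3.4.** *Suppose that $2s\le s_\Sigma(b)$, that $s\sigma(b)\ge1/A$, and that $v\le A$ over $\mathbb D=\mathbb D(b,s)$. Then on $F_b$,*
$$v\le1+C(A)\big(\max_{\mathbb D}S\big)^{1/10}.$$
*Moreover, there is $K(A)$ such that $v\le2$ on $F_b$ if $s\sigma(b)\ge K(A)$.*

*Proof.* Constants here depend on $A$. Put $\ell=s\sqrt{\rho(b)}$. The fibres over $\mathbb D$ have diameter at most $C\sqrt{y(b)}\le C\ell$. By Lemma 3.1, $\pi^{-1}\mathbb D$ has diameter at most $C\ell$, and its volume is $\asymp\ell^2$.

Let $p\in F_b$ and $0<\vartheta\le c$. The ball $B(p,\vartheta\ell)$ lies over $\mathbb D(b,C\vartheta s)$, and it has volume at least $c\vartheta^4\ell^2$ by volume comparison. On this ball the subharmonic function $(\rho(b)u-1)_+$ is at most $|v-1|+C\vartheta$. Pinsker's inequality $\langle|v-1|\rangle\le\sqrt{2S}$ and the mean value inequality give
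$$v(p)-1\le C\vartheta+C\vartheta^{-4}(\max_{\mathbb D}S)^{1/2}.$$
Since $S\le\log A$, we may take $\vartheta=c(\max S)^{1/10}$, or let $\vartheta\to0$ if $\max S=0$.

If $s\sigma(b)$ is large, then $\kappa\le C/s^2\le c_A\sigma^2$ on $\mathbb D$. So $\Delta_0S\ge c\sigma(b)^2S$ there. Comparison with sums of hyperbolic cosines gives $S\le Ce^{-cs\sigma(b)}$ on $\mathbb D(b,s/2)$. Apply the first part to this smaller disc. ∎

## 4. A Priori Estimates

Define
$$Q(b,s)=\min_{\mathbb D(b,s)}\rho\ \cdot\max_{\pi^{-1}\mathbb D(b,s)}u .$$
The key estimate is the following.

**Theorem 4.1.** *$Q(b,s)\le C$ for all $b\in\mathbb C$ and $s\ge r(b)$.*

We begin with four observations.

- By the maximum principle, $Q(b,s)$ is at most the maximum of $v$ over $\partial\mathbb D(b,s)$. So $\limsup_{s\to\infty}Q(b,s)\le1$ by Lemma 3.2.
- If $\mathbb D(b',s')\subset\mathbb D(b,s)$, then the monotonicity of $R$ gives $Q(b',s')\le4(s/s')^2Q(b,s)$. The factor 4 can be dropped when $b'=b$.
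- By Lemma 2.3(2),
$$v\le C\,Q(b,3s)\quad\text{over }\mathbb D(b,3s)\cap\{s_\Sigma\ge s/100\}.\tag{4.1}$$
- Since $|\Sigma|\le11$, there is $s'\in[s,2s]$ with $s_\Sigma\ge s/24$ on $\partial\mathbb D(b,s')$. We call this a *good circle* for $(b,s)$.

**Lemma 4.2.** *If $Q(b,3r(b))\le A$, then $\operatorname{diam}\pi^{-1}\mathbb D_b\le C(A)\delta(b)$.*

*Proof.* Write $r=r(b)$ and $\delta=\delta(b)$. Take a good circle for $(b,r)$, of radius $s'$, and let $N$ be the preimage of $\{s'\le|w-b|\le s'+r/48\}$. By (4.1) and Lemmas 2.3(2) and 3.1, $N$ has diameter at most $C_1\delta$ and volume at least $c\delta^2$.

Suppose that $p\in\pi^{-1}\mathbb D_b$ has distance $L>0$ from $N$. Then $B(p,L)$ lies over $\mathbb D(b,s')$, so its volume is at most $C\delta^2$ by (2.6). Also $N\subset\bar B(p,L+C_1\delta)\setminus B(p,L)$. Volume comparison gives
$$c\delta^2\le\big((1+C_1\delta/L)^4-1\big)\,C\delta^2 .$$
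Hence $L\le C(A)\delta$. ∎

*Proof of Theorem 4.1.* **Step 1: large $T$.** Suppose that $Q(b,3s)\le8$, and let $w$ lie on a good circle for $(b,s)$, of radius $s'$. By (4.1), $v$ is universally bounded over $\mathbb D(w,s/48)$. Also $s\sigma(w)\ge m(b,s)/2$.

By Lemma 3.4, there is a universal $K\geq1$ such that $m(b,s)\ge K$ implies $v\le2$ over the good circle. Then $Q(b,s')\le2$, and so $Q(b,s)\le8$. Descending from large radii, we conclude that $Q(b,s)\le8$ whenever $m(b,s)\ge K$.

Suppose that $T\ge K/\eta$. The disc about $b$ with $m=K$ is then tame, and its radius is at most $Cr(b)$ by Lemma 2.3(3). The theorem follows in this case.

**Step 2: reduction for bounded $T$.** Suppose that $T\le K/\eta$. The zeros of $g_2g_3$ do not all coincide, since $\Theta\not\equiv0$. Choose the coordinate $w$ so that the smallest disc containing them is the unit disc.

By (2.4), all these zeros lie within $Cr(b)$ of $b$. By tameness, one of them lies farther than $10r(b)$. Hence
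$$c(1+|b|)\le r(b)\le(1+|b|)/10 .$$
It therefore suffices to find a universal $s_*$ with $Q(0,s)\le2$ for all $s\ge s_*$.

Suppose there is none. Then there are instantons $X_i$ and radii $s_i\to\infty$ with $Q(0,s_i)=2$ and $Q(0,s)\le2$ for $s\ge s_i$. Apply Lemma 2.4 to $\mathbb D(0,s_i)$. The zeros of $g_2g_3$ tend to the origin, so the limit is a cylinder punctured there. By the monotonicity of $R$, the limit metric is exactly $|dw|^2/|w|^2$, and $R(0,e^as_i)/R_i\to1$ for each $a\in\mathbb R$.

Put $t=\log(|w|/s_i)$, which is harmonic off $F_0$. Define the measure $\nu=\mathrm{vol}/2\pi R_i^2$ using the original volume, and then replace the metric by $R_i^{-2}g$. Let $N_a=\{|t-a|\le1\}$. We have the following.

- (a) The push-forward of $|\nabla t|^2\nu$ by $t$ is Lebesgue measure, and $\nu\{a<t<a'\}\to a'-a$. This follows from (3.1).
- (b) $\max_{t=0}|\nabla t|^2=2$. Also $|\nabla t|^2\le2$ on $\{t\ge0\}$, and $|\nabla t|^2\le2e^2$ on $\{t\ge-1\}$.
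- (c) For $a$ in a bounded subset of $[0,\infty)$ and large $i$, $\operatorname{diam}N_a\le C_0$, with $C_0$ universal.

To see (c), note that $\pi(N_a)$ is covered by boundedly many critical discs. On each we have $Q(b,3r(b))\le C$ and $\delta(b)\le CR_i$, so Lemma 4.2 applies.

If $t(p)=a\ge0$, then $B(p,1/4)\subset N_a$ by (b), and $\nu(B(p,1/4))\ge c$ by (a) and (c). The function $(|\nabla t|-1)_+$ is subharmonic. Hence
$$|\nabla t|(p)\le1+C\,\big\||\nabla t|-1\big\|_{L^2(N_a,\nu)}.\tag{4.2}$$

**Step 3: improvement farther out.** Fix $L\ge4C_0$ such that $L$ and $2L$ are regular values of $t$ for all $i$. Let $\chi$ be a cut-off supported in $[0,3L]$, equal to 1 on $[L/2,5L/2]$, with $|\chi''|\le C/L^2$. Bochner's formula, (a) and (b) give
$$2\int\chi(t)|\nabla^2t|^2d\nu=\int\chi''(t)|\nabla t|^4d\nu\le C/L .$$

Let $t(p)=a\in[L,2L]$. The ball $\bar B(p,C_0)$ contains $N_a$, and $\chi=1$ on it. By the Poincaré inequality, $|\nabla t|$ is within $CL^{-1/2}$ of a constant in $L^2(N_a)$. By (a), this constant is $1+O(L^{-1/2})+o(1)$, where $o(1)$ refers to $i\to\infty$. So (4.2) gives
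$$|\nabla t|\le1+CL^{-1/2}+o(1)\quad\text{on }\{L\le t\le2L\}.\tag{4.3}$$

**Step 4: return to $t=0$.** By (a), $\nu\{t<-1\}\to\infty$. On the other hand, balls of fixed radius centred in $N_0$ have bounded measure. So there are points $q_i\in\{t<-1\}$ such that $z=d(q_i,\cdot)$ tends to infinity uniformly on $\{-1\le t\le2L\}$.

The flux of $\nabla t$ through each regular level is 1. A path from $q_i$ to $\{t=2L\}$ must cross $\{L\le t\le2L\}$. Green's formula, (c) and (4.3) give
$$\frac1L\int_{L<t<2L}\nabla t\cdot\nabla z\,d\nu\ \ge\ \frac1L\Big(\min_{t=2L}z-\max_{t=L}z\Big)\ \ge\ 1-CL^{-1/2}-o(1).$$

Let $\psi\ge0$ be the compactly supported function with $\psi'=\frac12\mathbf 1_{[-1,1]}-\frac1L\mathbf 1_{[L,2L]}$. Testing $\Delta z\le3/z$ against $\psi(t)$ gives $\int\psi'(t)\,\nabla t\cdot\nabla z\,d\nu\ge-o(1)$. Therefore
$$\frac12\int_{N_0}\nabla t\cdot\nabla z\,d\nu\ge1-CL^{-1/2}-o(1).$$
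By (a) and $|\nabla z|=1$,
$$\int_{N_0}|\nabla t-\nabla z|^2d\nu\le CL^{-1/2}+o(1).$$
Now (4.2) and (b) give $\sqrt2\le1+CL^{-1/4}+o(1)$. This is false for large $L$. ∎

By Lemma 4.2 and the definition of $Q$, we now have
$$\operatorname{diam}\pi^{-1}\mathbb D_b\le C\delta(b),\qquad|\nabla w|\le C\,r(b)/\delta(b)\ \text{ over }\mathbb D_b .\tag{4.4}$$
Let $h$ be the $g_\sigma$-distance to $\Sigma$.

**Proposition 4.3.** *There is a universal $h_1$ such that $v\le1+Ce^{-ch}$ over $\{h\ge h_1\}$.*

*Proof.* Let $b\in\Sigma$ be a Euclidean nearest point to $w$. If $h(w)$ is large, then $s_\Sigma(w)\ge r(b)$ by (2.6). Hence $s_\Sigma(w)\sigma(w)\ge m_0$. By Theorem 4.1 and (4.1), $v\le A$ over $\mathbb D(w,s_\Sigma(w)/2)$, with $A$ universal.

We claim that $\kappa/\sigma^2\to0$ as $h\to\infty$, uniformly in $X$. By Lemma 2.2, it suffices to show that $s_\Sigma\sigma y\to\infty$. Otherwise there is a sequence of instantons and points $w$ with $h\to\infty$ and with $s_\Sigma\sigma$ and $y$ bounded.

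Apply Lemma 2.4 to $\mathbb D(w,s_\Sigma(w)/2)$. By Lemma 2.3, $\bar y$ and $R$ are bounded for these discs. The limit therefore has no puncture, and $d_B(w,\Sigma)$ is bounded. Since $g_\sigma\le Cg_B$, this contradicts $h\to\infty$.

By Proposition 3.3, there is thus a universal $h_0$ with $\Delta_0S\ge c\sigma^2S$ and $S\le\log A$ on $\{h\ge h_0\}$. Let $h(w)\ge h_0+1$, and put $s=c'/\sigma(w)$. For a small universal $c'$, we have $2s\le s_\Sigma(w)$, and $\mathbb D(w,s)$ lies in the unit $g_\sigma$-ball about $w$.

On this disc $\Delta_0S\ge cs^{-2}S$. Comparison with $1+c|\cdot-w|^2/4s^2$ gives $S(w)\le(1-c'')\max_{\mathbb D(w,s)}S$, with $c''>0$ universal. Iterating, $S\le Ce^{-ch}$. Lemma 3.4, applied to $\mathbb D(w,s)$, completes the proof. ∎

**Lemma 4.4.** *For each $p$, with $\delta=\delta(p)$, there is a ball $U=B(q_0,c\delta)\subset B(p,C\delta)$ such that*
$$\operatorname{vol}B(q,\vartheta\delta)\le C\vartheta^3\operatorname{vol}U\qquad(q\in U,\ 0<\vartheta\le c).$$

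*Proof.* Let $b=\pi(p)$. Choose $q_0$ over the good circle for $(b,r(b)/2)$, and let $\mathbb D'$ be the disc of radius $r(b)/100$ about $\pi(q_0)$. Over $\mathbb D'$ we have $v\le C$ and $y\asymp\delta^2$, by (4.1) and Lemma 2.3(2). For small $c$, the ball $B(q_0,3c\delta)$ lies over $\mathbb D'$. By (4.4) and volume comparison, $\operatorname{vol}U\ge c\delta^2$.

On the cover $\mathbb D'\times\mathbb C$, translation by a shortest period moves a point by at most $C/\delta$. So each point of $B(q,\vartheta\delta)$ has at least $c\vartheta\delta^2$ lifts in a fixed ball of radius $2\vartheta\delta$. That ball has volume at most $C\vartheta^4\delta^4$. Hence $\operatorname{vol}B(q,\vartheta\delta)\le C\vartheta^3\delta^2$. ∎

*Proof of Theorem 1.1.* The bound on the fibres is contained in (4.4). With Lemma 3.1, it gives
$$d_X(p,q)\le d_B(\pi p,\pi q)+C\delta(p)+C\delta(q).$$

For the reverse inequality, put $\delta_\gamma=\max_\gamma\delta$. For $k\ge1$, the set $\{h\le k\}$ is covered by at most $Ck^2$ critical discs. Indeed, take a Besicovitch cover with bounded overlap. Each disc has $g_\sigma$-area at least $\pi m_0^2$ and lies in $\{h\le k+C\}$, whose area is at most $11\pi(k+C)^2$.

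If $\gamma$ meets $\pi^{-1}\mathbb D_b$, then $\delta(b)\le C\delta_\gamma$ by (2.7). Since $\gamma$ is minimizing, its length in that set is at most $C\delta_\gamma$ by (4.4). The speed of $\pi\circ\gamma$ is at most $\sqrt v$. Proposition 4.3 shows that the part of $\pi\circ\gamma$ in $\{h\ge h_1\}$ has length at most
$$d_X(p,q)+\sum_{k\ge1}Ce^{-ck}k^2\delta_\gamma\le d_X(p,q)+C\delta_\gamma .$$

The set $\{h\le h_1\}$ is covered by boundedly many critical discs. Follow $\pi\circ\gamma$, and on entering one of these discs, jump to the last point of the curve in it. Each disc is used at most once, at a cost of at most $C\delta_\gamma$ by (2.6). Thus $d_B(\pi p,\pi q)\le d_X(p,q)+C\delta_\gamma$.

By (4.4), each ball $B(p',c\delta(p'))$ lies over the critical disc at $\pi(p')$. By (2.7), $\delta^3$ changes by at most $C\delta(p')$ on this ball. Summing along $\gamma$ gives $\delta_\gamma^3\le C(\delta(p)^3+d_X(p,q))$. This is the second inequality.

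Finally, the ball $U$ of Lemma 4.4 contains at least $c\vartheta^{-3}$ points that are $\vartheta\delta$-separated. A ball of radius $C\delta$ in $B$ contains at most $C\vartheta^{-2}$ points that are $\vartheta\delta/2$-separated. For a small universal $\vartheta$, the map $\pi$ must therefore change some distance in $U$ by at least $\vartheta\delta/2$. ∎

## 5. Collapsing Limits and Partial Compactification of the Pointed Moduli Space

We now drop the normalization $\epsilon=1$. Note that $\epsilon\le C\delta^2$ everywhere.

### 5.1. Limits at the scale of a smooth fibre

The first lemma is a standard blow-up argument.

**Lemma 5.1.** *Let $U$ be a hyperKähler manifold diffeomorphic to $\mathbb R^4$. Suppose that $B(p,10\ell)$ is relatively compact and that $\operatorname{vol}B(p,\ell)\ge\alpha\ell^4$. Then on $B(p,\ell)$ we have $|\mathrm{Rm}|\le C(\alpha)\ell^{-2}$, and the injectivity radius is at least $c(\alpha)\ell$.*

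*Proof.* If the curvature bound fails on $B(p,2\ell)$, point selection and rescaling produce a complete non-flat hyperKähler limit with Euclidean volume growth. This limit is ALE [ChN]. By [K], it is diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$ with $\Gamma\neq1$. It thus contains a sphere of self-intersection $-2$, which cannot embed in $\mathbb R^4$. The injectivity radius bound follows from the curvature and volume bounds. ∎

**Proposition 5.2.** *Let $b_i=\pi_i(p_i)\notin\Sigma_i$. Suppose that at $b_i$,*
$$\mu_i=s_\Sigma\sigma/\epsilon_i\to\infty,\qquad\ell_i=s_\Sigma\sqrt\rho\to\infty .$$
*If the flat fibres $E_{b_i}$ of area $\epsilon_i$ converge to a pointed space $E$, then $(X_i,p_i)\to\mathbb R^2\times E$.*

*Proof.* Put $s=s_\Sigma(b_i)$ and drop the index $i$. By Lemma 2.3(2), $s\geq r(b')$ for a nearest point $b'\in\Sigma$. As in Proposition 4.3, $v\le C$ over $\mathbb D=\mathbb D(b,s/2)$. So $F_b$ has intrinsic diameter at most $C\ell/\mu$.

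Let $U$ be the interior of the cover $\mathbb D\times\mathbb C$, and let $\tilde p$ be any point over $b$. A ball of radius $c\ell$ about $\tilde p$ is relatively compact in $U$.

Let $|w-b|\le\vartheta s$, where $\vartheta$ is small and universal. By Lemma 3.1, $\{w\}\times\mathbb C$ contains a point within $C(\vartheta+1/\mu)\ell$ of $\tilde p$. The $x$-disc of radius $\vartheta\ell\sqrt{\rho(b)}$ about this point has diameter at most $C\vartheta\ell$ in $U$. The volume form is Lebesgue measure in $(w,x)$. Hence $\operatorname{vol}B(\tilde p,C\vartheta\ell)\ge c\vartheta^4\ell^4$ for large $i$, and Lemma 5.1 applies.

Elliptic estimates for $w$ now give $|\nabla v|\le C/\ell$ along $F_b$. Since $\langle v\rangle=1$, we get $|v-1|\le C/\mu$ on $F_b$. Take $\tilde p$ to be a lift of $p$. Since $\ell\to\infty$, the pointed covers converge smoothly to flat $\mathbb C^2$.

The function $\sqrt{\rho(b)}\,(w-b)$ has bounded gradient, so it converges to a unit linear coordinate $W$. Its Hamiltonian vector field is $\pm\sqrt{\rho(b)}\,\partial_x$. This converges to a constant unit field tangent to $\{W=0\}$.

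It follows that a deck transformation $x\mapsto x+\lambda(w)$ moves $\tilde p$ a bounded distance exactly when $\lambda(b)/\sqrt{\rho(b)}$ is bounded. A limit of such transformations preserves the hyperKähler structure and acts on $\{W=0\}$ by translation. Its linear part lies in $SU(2)$ and fixes a non-zero vector, so it is a translation of $\mathbb C^2$.

Thus the deck groups subconverge to the translations along $\{W=0\}$ by $\Gamma=\lim\Lambda_b/\sqrt{\rho(b)}$. The quotients converge to $\mathbb C\times\mathbb C/\Gamma=\mathbb R^2\times E$, by equivariant Gromov–Hausdorff convergence [FY]. ∎

### 5.2. Large complex structure limits

If $\delta(p_i)\to0$, then $\epsilon_i\to0$. By Theorem 1.1, the distortion of $\pi_i$ on each ball $B(p_i,L)$ tends to zero. By Lemma 3.1, every point of $B_i$ within distance $L$ of $\pi_ip_i$ has a preimage within $L+C\delta(p_i)$ of $p_i$. Hence
$$\delta(p_i)\to0\ \Longrightarrow\ (X_i,p_i)\text{ and }(B_i,\pi_ip_i)\text{ have the same limits.}\tag{5.1}$$

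*Proof of Theorem 1.3.* The convergence of the surfaces is obtained as in [LLL]. Pass to a subsequence in which the pairs $(Y_i,D_i)$ have one deformation type. The period point of $(Y_i,D_i)$ is the character
$$\chi_i(\gamma)=\exp\Big(2\pi i\,\frac{\int_\gamma\Omega_i}{\int_{F'}\Omega_i}\Big)=\exp\Big(\frac{2\pi}{\epsilon_iT_i}\int_\gamma\big(i\operatorname{Im}\check\Omega_i-\check\omega_i\big)\Big).$$
It is defined on the definite lattice $H_2(X_i)/\langle F,F'\rangle$, which is $K_{\check Y_i}^\perp$. Since $\epsilon_iT_i=c_iT_i^{1/2}$, the hypothesis says that $\log|\chi_i|$ is bounded. So a subsequence of $\chi_i$ converges.

By [GHK, Theorem 1.8 and Construction 5.7], there is a holomorphic family of pairs over $\operatorname{Hom}(\operatorname{Pic}Y,\mathbb C^*)$. Its fibre over $\phi$ has period point $\phi|_{D^\perp}$, and the period point determines the pair within its deformation type. So the $(Y_i,D_i)$ are fibres of this family tending to a fibre $(Y_\infty,D_\infty)$.

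On the locus $\phi(D)=1$ we have $h^0(\mathcal O(D))=2$, so the elliptic pencils vary holomorphically there. The forms $\Omega_i/\int_{F'}\Omega_i$ converge too. In suitable coordinates $w$, the lattices $\Lambda_{i,w}/\epsilon_iT_i$ therefore converge, and so do their Weierstrass polynomials. By Lemma 2.4,
$$g_{B_i}/(\epsilon_iT_i^2)\to g_\infty,\qquad\text{where }\epsilon_iT_i^2=c_iT_i^{3/2}.$$
In the setting of [LT], $Y_\infty$ is the surface with trivial periods [LLL].

In the rest of the proof, constants may depend on the sequence and on a compact subset of $\mathbb C$. Let $b'$ lie in that subset. For $s\le1$, (2.2) gives
$$cT_is\le s\min_{\mathbb D(b',s)}\sigma/\epsilon_i\le CT_is^{1/6}.$$
So $cT_i^{-6}\le r(b')\le C/T_i$, and (2.4) yields
$$\delta(b')^2\le C\epsilon_i\log T_i .\tag{5.2}$$
In cases (1) and (2) the right side tends to zero, so (5.1) applies. This proves (2).

For (1), note that the discriminants converge without a drop in degree. So, uniformly for large $t$, in the metric $g_{B_i}/\epsilon_iT_i^2$ the circle $|w|=e^t$ has length $O(t^{1/2})$ and lies at distance $\asymp t^{3/2}$ from $b$. Two points at distance $L\geq1$ from $b$ are therefore within $O(L^{1/3})$ of each other. After scaling down, the limit is a half-line.

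In case (2) we have $\epsilon_i\asymp T_i^{-2}$, so Theorem 1.1 and (5.2) give the stated rate. Suppose the limit has an $I_n$-fibre over $\mathbb C$, and let $b_i'\in\Sigma_i$ tend to its position. The normalized $P$ is bounded below near $b_i'$. The normalized $\Theta$ is $O(1/T_i)$ on the critical disc at $b_i'$. By (2.4), $\delta(b_i')^2\ge c\epsilon_i\log T_i$. The last assertion of Theorem 1.1 shows that the rate is attained.

In cases (3)–(5) we have $\mu_i\asymp T_i\to\infty$ and $\ell_i^2\asymp c_iT_i^{3/2}\to\infty$. The tori $E_{b_i}$ have area $c_iT_i^{-1/2}$, and their moduli converge. Proposition 5.2 gives the three limits. ∎

### 5.3. All limits of dimension at most two

*Proof of Theorem 1.2.* **The list.** Suppose that $\delta(p_i)\to0$. By (5.1), $Z$ is the limit of $(B_i,b_i)$, where $b_i=\pi_ip_i$. Let $\mathbb D(b_i,s_i)$ be the largest disc about $b_i$ contained in the closed unit ball of $B_i$ about $b_i$. It contains a point at distance 1 from $b_i$, and $R_i=R(b_i,s_i)\le1$.

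Apply Lemma 2.4, with a base point in the disc other than the puncture. This base point is within distance 1 of $b_i$. If $R_i$ has a positive subsequential limit, then $Z$ is of type (2) or (3).

If $R_i\to0$, there must be a puncture, since otherwise the disc would have diameter $O(R_i)$. So $R_i^{-2}g_{B_i}$ converges to a cylinder, which has linear area growth. By volume comparison, balls of any fixed radius in $B_i$ have area tending to zero. Then $Z$ is a non-compact Alexandrov space of dimension one, that is, a line or a half-line.

**Realization.** Lines and half-lines arise by scaling down one instanton and moving the base point. The pairs with $\deg g_2=4$ and $\deg\Theta=11$ are dense in $\mathcal W$. They define rational elliptic surfaces with an $I_1$-fibre at infinity.

Fix such a surface, a Kähler form $\omega_0$ on it, and a volume form $\Omega$ with a simple pole along that fibre. For all large $\alpha$, Hein [H] constructed an $ALH^*$ metric in the class of $\omega_0$ with holomorphic volume form $\sqrt\alpha\,\Omega$. Here $T\to\infty$ as $\alpha\to\infty$. Scale these metrics so that the base metric is any prescribed multiple of the special Kähler metric. Then $\epsilon\asymp T^{-2}$, and (5.2) and (5.1) show that this base is a limit. The set of limits is closed, so Lemma 2.4 gives all remaining spaces.

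**The converse.** Let $\mathcal L$ be the compact set of all pointed limits of $ALH^*$-gravitational instantons. Let $\mathcal L_2\subset\mathcal L$ consist of those of dimension at most two. It is closed, because dimension is lower semicontinuous [KL].

Let $\mathcal C$ consist of the cones $\mathbb R^3$, $\mathbb R^3/\pm1$ and $\mathbb C^2/\Gamma$, where $\Gamma\subset SU(2)$ is closed and of dimension at most one. This set is compact and disjoint from $\mathcal L_2$. Let $2\eta'>0$ be the pointed Gromov–Hausdorff distance between the two sets.

By the Chern–Gauss–Bonnet formula, $\int|\mathrm{Rm}|^2$ is a fixed multiple of the Euler number $12-d$, so it is bounded. Under such a bound, a four-dimensional limit is a hyperKähler orbifold [BKN]. A three-dimensional limit is smooth apart from finitely many orbifold points modelled on $\mathbb R^3/\pm1$ [SZ, Section 3 and Theorem 4.1]. So every tangent cone of a space in $\mathcal L\setminus\mathcal L_2$ belongs to $\mathcal C$.

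Suppose that $Z\in\mathcal L_2$ but $\delta_i=\delta(p_i)$ stays bounded below along a subsequence. Write $\lambda^{-1}X_i$ for the pointed space with distances divided by $\lambda$. By Lemma 4.4, on any limit of $\delta_i^{-1}X_i$ the renormalized measure satisfies $\nu(B(x,\vartheta))\le C\vartheta^3$ for $x$ in an open set. Such a limit has dimension at least three. Hence $\delta_i\to\infty$.

Passing to a tangent cone of this limit, we find scales $\lambda\ge1$ at which $\lambda^{-1}X_i$ is within $\eta'$ of $\mathcal C$. Let $\lambda_i$ be the least such scale. A limit of $\lambda_i^{-1}X_i$ does not lie in $\mathcal L_2$, so $\lambda_i\to\infty$. Its tangent cones lie in $\mathcal C$. Hence, for some fixed $\vartheta<1$ and large $i$, the space $(\vartheta\lambda_i)^{-1}X_i$ is also within $\eta'$ of $\mathcal C$. This contradicts the minimality of $\lambda_i$. ∎

**Remark 5.3.** Theorem 1.2 describes the whole closed stratum of dimension at most two in the compactification asked for in [LT, Question 1.3]. We do not settle the rest of that question. Limits of dimension three or four occur exactly when $\liminf\delta(p_i)>0$, and we identify them only under the hypotheses of Proposition 5.2. In particular, we do not describe the bubbles that form at singular fibres.
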